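# Tight Bounds for Online Makespan Scheduling under Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online makespan scheduling under scenarios, each arriving job belongs to some of $K$ scenarios and must be assigned to one of $m$ identical machines. The cost is the largest load of any machine in any scenario. For $m=K=2$, Ergen placed the optimal deterministic competitive ratio between $1.640$ and $5/3$. We prove that it equals $5/3$. We also replace Ergen's tower-type bound on the number of scenarios that force the trivial ratio $m$. On hyperforests this number is exactly a generalized Fibonacci number, and on general instances it is $m^{\Theta(m)}$. Finally, the optimal ratio is $(1+o(1))\min\{m,\ln K/\ln\ln K\}$ whenever both parameters tend to infinity.

## 1 Introduction

In online makespan scheduling, jobs arrive one by one, and each is placed irrevocably on one of $m$ identical machines. Ergen [7] introduced a version in which one assignment has to serve $K$ job sets, called *scenarios*. A job reveals on arrival which scenarios contain it, and a schedule is judged by its worst scenario.

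Let $\rho(m,K)$ be the infimum of the competitive ratios of deterministic algorithms for this problem. Every algorithm is $m$-competitive. The two main results of [7] are that
$$\frac{9+\sqrt{17}}8\le\rho(2,2)\le\frac53,$$
and that $\rho(m,K)=m$ once $K$ is large enough. The second is proved with unit jobs whose scenarios form a hyperforest on up to $(2m+1)\uparrow\uparrow5$ nodes, a tower of height five. We make both results tight.

### 1.1 Our Contribution

Our main result closes the gap for two machines.

**Theorem 1.** *We have $\rho(2,2)=5/3$.*

The new part is the lower bound (Section 3.2). Once a scenario has loads in ratio about $2:1$, a suitable job is forced onto the lighter machine and reproduces this ratio with the machines exchanged. We run the two scenarios at slightly different growth rates, until they reach the same height on opposite machines. The upper bound is due to Ergen, and we include a short proof of it.

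Next we determine how many hyperedges force the ratio $m$ on hyperforests. Let $f_t=0$ for $t\le0$, let $f_t=2^{t-1}$ for $1\le t\le m$, and let $f_t=f_{t-1}+\dots+f_{t-m}$ for $t>m$. Put $F_m=f_{m(m-1)+1}$. Thus $F_2=3$, $F_3=44$, and $F_m=(1-o(1))2^{m(m-1)}$.

**Theorem 2.** *Let $m\ge2$. For unit jobs on hyperforests with at most $K$ hyperedges, a deterministic algorithm with competitive ratio below $m$ exists if and only if $K<F_m$. For $K\ge F_m$, the ratio $m$ can be forced with at most $2^{m(m-1)}$ nodes.*

Cycles allow the adversary to use far fewer scenarios. Let $K^*(m)$ be the least $K$ with $\rho(m,K)=m$.

**Theorem 3.** *For all $m\ge2$ we have $m^{m-1}\le K^*(m)\le(40m^3)^m$. The adversary behind the upper bound uses only unit jobs.*

We do not determine the constant in the exponent of $K^*(m)$. We do determine the leading constant of the competitive ratio itself, with no assumed relation between $m$ and $K$.

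**Theorem 4.** *As $\min\{m,K\}\to\infty$,*
$$\rho(m,K)=(1+o(1))\min\Big\{m,\frac{\ln K}{\ln\ln K}\Big\}.$$
*The lower bound holds for unit jobs.*

| Quantity | Previously | This paper |
|---|---|---|
| $\rho(2,2)$ | between $1.640$ and $5/3$ [7] | $5/3$ |
| Hyperedges forcing ratio $m$ on hyperforests | at most a tower [7] | exactly $F_m$ |
| $K^*(3)$ | at most $233$ [7] | between $9$ and $44$ |
| $K^*(m)$ | between $m^{\Omega(m)}$ [11] and a tower [7] | $m^{\Theta(m)}$ |
| $\rho(m,K)$ | $O(\log K/\log\log K)$, attained for suitable $m$ [11] | $(1+o(1))\min\{m,\ln K/\ln\ln K\}$ |

*Table 1: Earlier and new bounds.*

### 1.2 Preliminaries

Write $[n]=\{1,\dots,n\}$, and let $m\ge2$ throughout. Job $j$ has size $p_j$, the scenarios are $S_1,\dots,S_K$, and $p(S)=\sum_{j\in S}p_j$. If $J_i$ is the set of jobs on machine $i$, then the *load* of $i$ in scenario $k$ is $p(J_i\cap S_k)$. The *makespan* is the largest load, and $\mathrm{OPT}$ is its offline minimum.

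We ignore jobs that have size zero or lie in no scenario. Then
$$L=\max\Big\{\max_jp_j,\ \max_k\frac{p(S_k)}m\Big\}\le\mathrm{OPT}.$$
Scenarios may stay empty, so $\rho(m,K)$ is nondecreasing in $K$. All algorithms are deterministic, so the adversary may react to their decisions and stop at any time.

For unit jobs we also call jobs *nodes* and scenarios *hyperedges*. A *hyperforest* is a hypergraph whose incidence graph has no cycle. If the hyperedges of a hyperforest have at most $m$ nodes, then $\mathrm{OPT}=1$. To see this, traverse the incidence forest and place the remaining nodes of each hyperedge on machines it does not yet use.

### 1.3 Related Work

**Scheduling.** The case $K=1$ is Graham's problem [9]. For large $m$ its optimal ratio lies between $1.887$ [14] and $1.9201$ [8]. We refer to [7] for the literature on scenarios.

**Vector scheduling.** Our problem is the special case of online vector scheduling [4] in which the nonzero coordinates of each job are equal. In dimension $K$, that problem has $O(\log K)$-competitive algorithms [2, 13]. Im, Kell, Kulkarni and Panigrahi [11] proved the bound $\Theta(\log K/\log\log K)$. Their lower bound forces a ratio of order $\sqrt m$, with $m$ tied to $K$. Section 6 builds on their idea of growing several cliques on each machine and encoding cliques as coordinates. It also uses the color lists of Halldórsson and Szegedy [10].

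**Hypergraph coloring.** Aslam and Dhagat [1] and Duraj, Gutowski and Kozik [5] studied online $2$-coloring with known partial hyperedges as a chip game, without restricting the offline optimum. The greedy rule in Section 4 extends the two-color rule that [5] analyzes with Fibonacci weights. The splitting of scenarios in Section 5.1 resembles their splitting of "bricks". From [7] we take the idea of recoloring separate components offline, and of recursing on the machines that the algorithm uses.

## 2 A Potential Function Algorithm

We derandomize a random assignment with an exponential potential, in the tradition of [6, 2, 13]. Fix $\theta>0$ and $s\in[m]$, and let $\gamma=\ln(1+(e^\theta-1)/s)$. With $\ell_{ik}=p(J_i\cap S_k)$ and $T_k=\sum_i\ell_{ik}$, define
$$\Phi_i=\sum_{k=1}^K\exp\Big(\frac{\theta\ell_{ik}-\gamma T_k}{L}\Big),\qquad\Phi=\sum_{i=1}^m\Phi_i .$$
When a job arrives, we first update $L$ to account for it. Among the $s$ machines with smallest $\Phi_i$, we then choose one that minimizes $\Phi$ after the assignment.

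**Lemma 5.** *At all times, $\Phi\le mK$.*

*Proof.* Before the first assignment, all $mK$ terms equal $1$. Increasing $L$ raises all terms to a common power in $(0,1]$. By concavity, their mean stays at most $1$.

Now assign a job of size $xL$, where $0<x\le1$, to a uniformly random one of the $s$ machines. The terms of scenarios not containing the job do not change. Every other term is multiplied in expectation by at most
$$e^{-\gamma x}\big(1+(e^{\theta x}-1)/s\big).$$
This is at most $1$, because $x\mapsto\ln(1+(e^{\theta x}-1)/s)$ is convex and takes the values $0$ and $\gamma$ at $0$ and $1$. Hence the best choice does not increase $\Phi$. ∎

**Proposition 6.**
1. *If $K<m^{m-1}$, then $\rho(m,K)<m$.*
2. *As $K\to\infty$, we have $\rho(m,K)\le(1+o(1))\ln K/\ln\ln K$ uniformly in $m$.*

*Proof.* For the first claim take $s=m$. Lemma 5 and $T_k\le mL$ give
$$\frac{\ell_{ik}}L\le\frac{\gamma m+\ln(mK)}\theta=m+\frac{\ln(K/m^{m-1})+m\ln(1+(m-1)e^{-\theta})}{\theta}.$$
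The right side is below $m$ for large $\theta$.

For the second claim take $s=\lceil m/2\rceil$, so that $\gamma m\le2e^\theta$. Just before receiving a job, the chosen machine has $\Phi_i\le mK/(m-s+1)\le2K$. Afterwards its loads are therefore at most
$$L\Big(1+\frac{\ln(2K)+2e^\theta}{\theta}\Big).$$
Choose $e^\theta=\ln K/\ln\ln K$. ∎

These proofs also work when $x$ depends on the coordinate $k$. Consequently, Theorem 4 holds for online vector scheduling on identical machines as well.

## 3 The Tight Bound for $m=2$ Machines

In this section $m=K=2$.

### 3.1 The Algorithm

We reprove Ergen's upper bound with a variant of the invariant in [7]. Write a schedule as $(a,b;c,d)$. Here $a,b$ are the loads of the first machine in the two scenarios, and $c,d$ are those of the second. We name machines and scenarios so that $a$ is a largest load.

**Definition 7.** A schedule is *safe* if, for some such naming, $a\le5L/3$ and one of the following holds:

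- (A) $b\ge a/2$;
- (B) $a/4\le d\le c+a/2$;
- (C) $d<a/4$, $\ b\le2L/3$, and $a-c\le L$.

The empty schedule is safe. So the next lemma gives a $5/3$-competitive algorithm.

**Lemma 8.** *Any job can be added to a safe schedule so that it stays safe.*

*Proof.* Let $p$ be the size of the job, and let $L'\ge\max\{L,p\}$ be the new value of $L$. We use the following fact.

$(*)$ Let $x$ be an old load in a scenario that contains the job, and let $T$ be the old total of that scenario. If $x\le2L'/3$ or $x\le2T/3$, then $x+p\le5L'/3$.

In the second case this follows from $x+p\le\frac23(T+p)+\frac p3$.

**Case 1: the job lies in both scenarios.** Use the second machine, and put $a'=\max\{c,d\}+p$. If $a'\le a$, then (A) and (B) persist, and (C) persists or turns into (B). So let $a'>a$.

We have $c\le(a+c)/2$. Under (A), $d\le a\le2b$ gives $d\le\frac23(b+d)$. Otherwise $d\le c+a/2$ and $d\le a$ give $d\le\frac23(a+c)$. Hence $a'\le5L'/3$ by $(*)$.

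If $\min\{c,d\}+p\ge a'/2$, the new schedule satisfies (A). Otherwise $|c-d|>a'/2$ and $p<a'/2$, and so $a\ge a'-p>a'/2$.

- Suppose $d>c$. Then $d>c+a/2$, so the old schedule satisfied (A). The new schedule $(a',c+p;b,a)$ satisfies (B).
- Suppose $c>d$. The new schedule is $(a',d+p;a,b)$. It satisfies (B) if $b\ge a'/4$. Otherwise it satisfies (C), since $d+p<a'/2\le(a'+a)/3\le2L'/3$ and $a'-a\le p$.

**Case 2: the job lies in one scenario, with loads $x\le y$, and $x+p>a$.** Let $u,v$ be the loads of the respective machines in the other scenario, and put $a'=x+p$. Note that $a'+y\le2L'$.

The lighter machine yields $(a',u;y,v)$, with $a'\le3L'/2$ and $a'-y\le L'$. This is safe unless $u<a'/2$ and one of the following two inequalities holds. In both cases we use the other machine and obtain $(y+p,v;x,u)$.

- Suppose $v>y+a'/2$. Since $v\le a<a'$, we get $y<a'/2$, and so $y\le(a'+y)/3\le2L'/3$. Thus $(*)$ applies. Moreover $v\ge(y+p)/2$, which is (A).
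- Suppose $u>2L'/3$. Then $a'>4L'/3$, so $y<2L'/3$ and $(*)$ applies. Moreover $(y+p)/4\le u\le(y+p)/2$, which gives (B).

**Case 3: the job lies in one scenario, and the smaller load there plus $p$ is at most $a$.** If the job lies in the first scenario, use the second machine; all conditions persist. If it lies in the second scenario and (A) holds, use the lighter machine of that scenario; (A) persists. It remains to treat a job of the second scenario when $b<a/2$ and (B) or (C) holds. Note that $p\le a$.

Suppose $b+p\ge a/2$, and use the first machine. As $b+p\le3a/2$, the new schedule satisfies (A). The makespan bound follows from $(*)$: under (B) we have $b<2d$, and under (C) we have $b\le2L/3$.

Suppose $b+p<a/2$. If (B) holds or $b+p\le2L/3$, use the first machine; the old condition persists. Otherwise (C) holds and $a>4L/3$, so $c\ge a-L>a/4>d$. Use the second machine. Then $d+p<a$ and $d+p\le c+a/2$, so (B) or (C) holds. ∎

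### 3.2 The Lower Bound

The first four jobs and the final job below play the same roles as in [7]. The sequence between them is new.

*Proof of Theorem 1.* By Lemma 8, it suffices to show that no algorithm is $r$-competitive for $r<5/3$. Suppose one is. Choose an integer $N\ge2$ so large that $g=2^{1+1/N}$ satisfies
$$R:=1+\frac g{g^2-1}>r.$$
This is possible because $1+x/(x^2-1)$ is continuous and equals $5/3$ at $x=2$. It is also decreasing for $x>1$, so $R<5/3$.

Put $g_1=2$ and $g_2=g$. We say that scenario $k$ is at *stage* $t$ if its two loads are $g_k^t$ and $g_k^{t-1}$. The machine with the larger load is its *heavy* machine.

**The final job.** Suppose that the two scenarios have different heavy machines, that both heavy loads are at least $H$, and that both scenario totals are at most $P$. Release a job of size $P$ in both scenarios. The algorithm's makespan becomes at least $H+P$. The optimum is $P$, obtained by placing this job alone. So the ratio is at least $1+H/P$.

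Every other job will lie in exactly one scenario. Until the final job, $\mathrm{OPT}$ is therefore the larger of the two single-scenario optima.

**The opening.** Release two unit jobs in each scenario. The algorithm must split both pairs, since otherwise its ratio is $2$. Then release a job of size $g_k-1$ in scenario $k$, for $k=1,2$. Both scenarios are now at stage $1$.

If their heavy machines differ, the final job with $H=2$ and $P=g+1$ gives ratio at least $1+2/(g+1)\ge R$, where we use $g\ge2$. So the heavy machines coincide.

**The forced sequence.** Consider the jobs of size
$$z_{k,t}=g_k^t-g_k^{t-2}$$
in scenario $k$, where $2\le t\le N+1$ for $k=1$, and $2\le t\le N$ for $k=2$. Release all of them in nondecreasing order of size. We claim that each job $z=z_{k,t}$ goes to the light machine of its scenario, and that the optimum of that scenario then equals $z$.

By induction, scenario $k$ is at stage $t-1$ when the job arrives. Its earlier jobs have total size
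$$g_k^{t-2}(g_k+1)\le g_k^{t-2}(g_k^2-1)=z,$$
so its new optimum is $z$.

The optimum of the other scenario is at most $z$. Indeed, either it equals the size of an earlier job of the sequence, or that scenario is still at stage $1$ and has optimum at most $3\le z$. Hence $\mathrm{OPT}=z$.

Placing the job on the heavy machine would give the ratio
$$\frac{g_k^{t-1}+z}{z}=1+\frac{g_k}{g_k^2-1}\ge R>r.$$
So the job goes to the light machine, whose load becomes $g_k^t$. This proves the claim. The scenario moves to stage $t$, and its heavy machine changes.

**The end.** The heavy machine has changed $N$ times in the first scenario and $N-1$ times in the second. The two heavy machines therefore differ. Both heavy loads equal
$$H=2^{N+1}=g^N.$$
The totals are $3H/2$ and $H+H/g\le3H/2$. The final job with $P=3H/2$ gives the ratio $5/3>r$, a contradiction. ∎

## 4 The Exact Threshold for Hyperforests

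The sequence $(f_t)$ is nondecreasing and satisfies
$$f_t=\mathbf 1_{t\le m}+f_{t-1}+\dots+f_{t-m}\qquad(t\ge1).\tag{1}$$
Moreover, $f_t\le2^{t-1}$, and $f_{t+1}\ge2f_t-2^{t-m}$ for $t\ge m$. This gives
$$(1-m^22^{-m})\,2^{m(m-1)}\le F_m\le2^{m(m-1)}.$$
Call a hyperedge *pure* if all its nodes revealed so far lie on one machine.

### 4.1 The Construction

**Lemma 9.** *Let $x\in\mathbb Z_{\ge0}^m$ and $t=1+\sum_ix_i$. The adversary can build a hyperforest, disjoint from everything released earlier, with the following properties.*

1. *For some $i$, it has a pure hyperedge with exactly $x_i+1$ nodes on machine $i$.*
2. *It has at most $f_t$ hyperedges and at most $2^{t-1}$ nodes.*
3. *Every hyperedge has at most $1+\max_ix_i$ nodes.*

*Proof.* We use induction on $t$. Let $I=\{i:x_i>0\}$ and $s=|I|$. Start with the vector $y$ obtained from $x$ by subtracting $1$ from each coordinate in $I$.

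While $y\ne x$, apply the lemma to $y$. It returns a pure hyperedge with $y_i+1$ nodes on some machine $i$. If $y_i=x_i$, we are done. Otherwise call this hyperedge $e_i$ and increase $y_i$ to $x_i$.

After $s$ such calls we have a pure hyperedge $e_i$ with $x_i$ nodes on machine $i$ for every $i\in I$, all in different components. Release one node that lies in all of them and, if $s<m$, also in one new hyperedge. This creates no cycle, and property 1 holds wherever the node is placed. Property 3 is immediate.

The calls have parameters $t-s,\dots,t-1$, so there are at most $2^{t-1}$ nodes. The number of hyperedges is at most $\mathbf 1_{s<m}+f_{t-1}+\dots+f_{t-s}$. This is at most $f_t$ by (1), because $f_{t-m}\ge1$ when $t>m$. ∎

With $x=(m-1,\dots,m-1)$ we obtain makespan $m$ and $\mathrm{OPT}=1$. This proves the adversary's half of Theorem 2.

The lemma also improves the superlogarithmic coloring bound of [7] to a logarithmic one. In this special case the construction is essentially the classical adversary for trees [3].

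**Corollary 10.** *Coloring hypertrees with $n$ nodes online without monochromatic hyperedges has competitive ratio $\Omega(\log n)$, even when partial hyperedges are revealed.*

*Proof.* Against an algorithm with $m$ colors, use $x=(1,\dots,1)$ and give every node one extra hyperedge. At the end, let one new node join an extra hyperedge from each component. Complete every remaining one-node hyperedge with a new leaf. The result is a tree on at most $3\cdot2^m+1$ nodes with a monochromatic edge. ∎

This matches the $O(\log n)$ upper bound for hypertrees [12].

### 4.2 A Matching Algorithm

Place a new node $v$ as follows.

1. If $v$ lies in exactly one hyperedge and that hyperedge is not pure, choose a machine that is least loaded in it.
2. Otherwise, let $x_i$ be the largest number of earlier nodes in a hyperedge that contains $v$ and is pure on machine $i$. Put $x_i=0$ if there is none. Choose the machine $i$ minimizing $mx_i+i$.

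**Lemma 11.** *Suppose that, just after $v$ is placed, a hyperedge $e\ni v$ is pure with $l$ nodes on machine $i$. Then the current component of $v$ has at least $f_t$ hyperedges, where $t=m(l-1)+i$.*

*Proof.* We use induction on $v$. The node was placed by Rule 2, and $x_i\ge l-1$. Hence the $m$ distinct integers $mx_j+j$ are all at least $t$.

For every $j$ with $x_j>0$, choose a hyperedge $e_j$ attaining $x_j$. Apply the induction hypothesis to its last node before $v$. It shows that, before $v$ arrived, the component of $e_j$ had at least $f_{m(x_j-1)+j}$ hyperedges. These components are distinct, since $v$ closes no cycle. For $x_j=0$ the same expression is zero.

The $m$ indices $m(x_j-1)+j$ are distinct and at least $t-m$. So the components contain at least $f_{t-m}+\dots+f_{t-1}$ hyperedges together. If $t\le m$, then $e$ is new and contributes one more. Now apply (1). ∎

*Proof of Theorem 2.* It remains to analyze the algorithm for $K<F_m$. By Lemma 11, no pure hyperedge ever has $m$ nodes. Every hyperedge has at most $m\cdot\mathrm{OPT}$ nodes, so the makespan is at most $m\cdot\mathrm{OPT}-1$.

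In a hyperforest, at most $K-1$ nodes of a hyperedge $e$ lie in other hyperedges. At most $m$ nodes of $e$ arrive while it is pure. All its remaining nodes are placed by Rule 1, which never raises a load above $\lceil|e|/m\rceil\le\mathrm{OPT}$. So the makespan is also at most $\mathrm{OPT}+K+m$.

Use the first bound if $\mathrm{OPT}\le2(K+m)$, and the second otherwise. The ratio is at most $\max\{m-\frac1{2(K+m)},\frac32\}<m$. ∎

## 5 Tight Bounds for Arbitrary $m$ and General Scenarios

### 5.1 Parents and Chains

We describe adversaries in the following terms. When releasing a unit job $v$, the adversary names for each machine $i$ at most one earlier job on $i$, called the *$i$-parent* of $v$. The job $v$ is a *child* of each of its parents.

If $v$ is placed on machine $i$, its *chain* consists of $v$ and the chain of its $i$-parent, if it has one. Thus a chain lies on a single machine. The *ancestors* of $v$ are the jobs in the chains of all its parents. A coloring is *proper* if each job differs in color from all its ancestors. Colors represent machines of the offline schedule.

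**Lemma 12.** *Suppose the adversary can force a chain of $h$ jobs using at most $N$ jobs, so that each job has at most $D$ children and a proper $m$-coloring exists. Then $ND^{h-1}$ scenarios suffice to force makespan $h$ with $\mathrm{OPT}=1$.*

*Proof.* Stop at the first chain of $h$ jobs. Index the scenarios by the words in $[N]\times[D]^{h-1}$.

Each job $v$ receives a label after it is placed. If it has no parent on its own machine, its label is the one-letter word $v$. If it is the $s$-th child of its parent $u$ on that machine, its label is that of $u$ followed by $s$. Labels are distinct.

On release, put $v$ into all scenarios whose index starts with $v$. In addition, for each parent $u$ of which $v$ is the $s$-th child, put $v$ into all scenarios whose index starts with the label of $u$ followed by $s$.

A scenario then consists of a chain and possibly one child of the chain's last job. So a proper coloring is a schedule of makespan $1$. A chain of $h$ jobs lies in the scenario indexed by the label of its last job. ∎

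Call a job *spent* once it has $D$ children. Each job has at most $m$ parents, so among the first $T$ jobs at most $mT/D$ are spent.

### 5.2 The Construction

Let $D=4m^2$ and $u(g,d)=(4m+2)^g2^d$. For $B\subseteq[m]$ and $d\in[m]$ we define a process $\mathcal P(B,d)$. On request it proposes a job, with parents on some machines of $B$, and then observes where the job is placed. Its callers may add parents on machines for which it proposed none. The adversary runs $\mathcal P([m],m)$.

If $B=\emptyset$ or $d=1$, the process proposes jobs without parents.

Otherwise let $H=2u(|B|-1,d)$. The process keeps an initially empty *pool* of jobs for each $i\in B$. It also keeps one *main* subprocess $\mathcal P(B,d-1)$ and at most one open *auxiliary* subprocess. It answers a request as follows.

1. If every pool contains an unspent job, it takes a proposal from the main subprocess. For each $i\in B$ with no proposed $i$-parent, it adds an unspent job of pool $i$ as the $i$-parent.
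2. Otherwise it passes on a proposal from the open auxiliary subprocess. If none is open, it first picks a *target* $i\in B$ whose pool has no unspent job, and opens a new copy of $\mathcal P(B\setminus\{i\},d)$. If the job is placed on the target, the process *collects* it.

Once $mH$ jobs have been collected from an auxiliary subprocess, that subprocess is closed for good. We fix a proper $d$-coloring of its jobs, which exists by Lemma 13 below. We then add $H$ collected jobs of one common color to the target's pool.

In the next lemma, chains and ancestors refer only to parents assigned by the given process and the processes below it.

**Lemma 13.** *The following hold at all times for $\mathcal P(B,d)$.*

1. *Its jobs have a proper $d$-coloring.*
2. *If one of its jobs is placed on a machine of $B$ and is collected neither by this process nor by one below it, then the job's chain has at least $d$ jobs.*

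*Proof.* We use induction on $|B|+d$. The base cases are immediate.

For the first claim, color the jobs of the main subprocess with $1,\dots,d-1$. Jobs of an auxiliary subprocess have all their ancestors in that subprocess, so we can color each such subprocess independently. For a closed one, use the fixed coloring, permuted so that the jobs added to the pool get color $d$.

A job in pool $i$ has no $i$-parent within this process. So the only additional ancestors of jobs of the main subprocess are pool jobs. The coloring is therefore proper.

For the second claim, let the job lie on $i\in B$. If it came from an auxiliary subprocess, then $i$ was not the target, and induction applies directly. If it came from the main subprocess, it has a chain of at least $d-1$ jobs there. The first job of that chain received an $i$-parent from the pool. ∎

### 5.3 Analysis

The collected jobs of one auxiliary subprocess form a *batch*, which is *complete* once it has $mH$ jobs. Define the *stock* of a process as the sum of:

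- the number of unspent jobs in its pools;
- $1/m$ times the size of its incomplete batch, if there is one;
- the stocks of its main subprocess and of its open auxiliary subprocess.

Base processes have stock zero.

**Lemma 14.** *The stock of $\mathcal P(B,d)$ is at most $u(g,d)$, where $g=|B|$.*

*Proof.* Each pool has at most $H$ unspent jobs, and the target's pool has none while a batch is incomplete. So the first two terms total at most $gH\le2m\,u(g-1,d)$. By induction, the stock is at most
$$(2m+1)u(g-1,d)+u(g,d-1)=u(g,d).\qquad∎$$

*Proof of Theorem 3.* The lower bound is Proposition 6. For the upper bound, suppose that $T$ jobs have been released without creating a chain of $m$ jobs.

By Lemma 13, every job has been collected. Each was collected exactly once, because a target is absent from the machine sets of all processes in the corresponding auxiliary subprocess. Let $Q$ be the total number of jobs added to pools, and let $Z$ be the total size of all incomplete batches. Both counts include closed processes and those below them. Then $T/m=Q+Z/m$.

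At most $mT/D=T/(4m)$ pool jobs are spent. Every unspent pool job and every incomplete batch is counted in the stock of the root or of a closed subprocess. By Lemma 14, the stock of a closed subprocess is at most half the number of pool jobs it supplied. Hence
$$\frac Tm\le\frac T{4m}+\frac Q2+u(m,m)\le\frac{3T}{4m}+u(m,m).$$
Thus $T\le4m(8m+4)^m$, and a chain of $m$ jobs appears within $N=5m(10m)^m$ jobs. By Lemmas 12 and 13,
$$K^*(m)\le N(4m^2)^{m-1}\le(40m^3)^m.\qquad∎$$

## 6 Tight Asymptotics for All $m$ and $K$

For an integer $h$, let $t=\lceil3\log_2h\rceil$ and $\kappa=\lceil2\sqrt{h\ln h}\rceil$.

**Proposition 15.** *Let $h$ be sufficiently large, $m\ge h+2\kappa$, and $K\ge(350t^2h)^h$. Then the adversary can force makespan at least $h$ with unit jobs and $\mathrm{OPT}=1$.*

We treat two ranges of $m$. In both, the adversary picks a list of colors before releasing a job, and chooses a color from the list after seeing the placement.

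### 6.1 Few Machines: $m\le16th$

Let $q=h+2\kappa-1$. For large $h$ we have $q\le\min\{m,2h\}$ and $m\le h^2$.

Let $\mathcal F$ be a family of subsets of $[q]$. Call a $\kappa$-set $C\subseteq[q]$ *good* for $\mathcal F$ if there are $S\in\mathcal F$ and $c\in C$ with $S\cap C=\emptyset$ and $S\cup\{c\}\notin\mathcal F$.

**Lemma 16.** *If $\emptyset\in\mathcal F$ and all members of $\mathcal F$ have size below $h$, then at most $\binom{q-\kappa}\kappa$ of the $\kappa$-sets are not good.*

*Proof.* Let $C$ be a $\kappa$-set that is not good. Start with $S=\emptyset$ and scan $x=1,\dots,q$. Whenever $S\cup\{x\}\in\mathcal F$, write a bit. If $x\in C$, write $1$. Otherwise write $0$ and add $x$ to $S$.

The set $S$ stays in $\mathcal F$ and disjoint from $C$. As $C$ is not good, each of its elements produces a $1$. There are at most $h-1$ zeros. Pad the word with trailing zeros to length $h-1+\kappa=q-\kappa$. Replaying the scan recovers $C$ from this word, which has exactly $\kappa$ ones. ∎

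We use Lemma 12 with $D=2m$, and maintain a proper coloring with colors in $[q]$. Let $\mathcal F_i$ consist of $\emptyset$ and the color sets of the chains of unspent jobs on machine $i$.

Until a chain of $h$ jobs appears, the fraction of $\kappa$-sets that are not good for $\mathcal F_i$ is at most
$$\binom{q-\kappa}{\kappa}\Big/\binom q\kappa\le\Big(1-\frac\kappa q\Big)^\kappa<e^{-\kappa^2/q}\le h^{-2}\le\frac1m.$$
So some $C$ is good for every $\mathcal F_i$, with witnesses $S^{(i)}$ and $c_i$.

Release a job whose $i$-parent is an unspent job with chain colors $S^{(i)}$. It has no $i$-parent if $S^{(i)}=\emptyset$. If the job is placed on machine $i$, give it color $c_i$. No ancestor has a color in $C$, so the coloring stays proper.

The color set of the new chain was not in $\mathcal F_i$. Hence the unspent jobs on one machine always have distinct chain color sets, and at most $m2^q$ jobs are unspent. At most half of all jobs are spent. So a chain of $h$ jobs appears within $m2^{q+1}+1\le4m\cdot4^h$ jobs. By Lemma 12, the number of scenarios needed is at most
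$$4m\cdot4^h(2m)^{h-1}=2(8m)^h\le(350t^2h)^h.$$

### 6.2 Many Machines: $m>16th$

Now let $q=16th$ and $b=\lfloor m/q\rfloor\ge m/(2q)$. We play at most $n=8qth=128t^2h^2$ rounds, each consisting of $b$ unit jobs.

Before each round we choose a list $(c_1,\dots,c_t)\in[q]^t$. We declare the round *adjacent* to all earlier rounds whose color is not on the list. Afterwards the round receives a color from the list.

There is one scenario for each nonempty $A\subseteq[n]$ with $|A|\le h$. This makes at most $(en/h)^h\le(350t^2h)^h$ scenarios. The jobs of round $r$ join scenario $A$ if $r\in A$ and $r$ is adjacent to all earlier rounds in $A$.

The rounds in any scenario have distinct colors. Reserving $b$ machines for each color therefore gives $\mathrm{OPT}=1$.

Each machine keeps $t$ initially empty *bundles*. A bundle is a set of pairwise adjacent rounds, each with a job on that machine. Its *weight* is the number of jobs of these rounds on that machine. Different bundles of one machine will have disjoint color sets.

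When a bundle first reaches weight at least $h$, it has at most $h$ rounds, and its scenario has load at least $h$. Until then, the set $U_i$ of colors in the bundles of machine $i$ has size below $th=q/16$.

Call machine $i$ *bad* if more than $t/2$ entries of the list lie in $U_i$. For a uniformly random list and large $h$, this has probability at most
$$2^t16^{-t/2}=2^{-t}\le\frac1{4qh}.$$
Choose a list with at most $m/(4qh)\le b/(2h)$ bad machines, and release round $r$.

If some machine receives $h$ of its jobs, scenario $\{r\}$ finishes the proof. Otherwise at least $b/2$ jobs go to machines that are not bad. For each such machine $i$, at least half of the entries lie outside $U_i$. By averaging, there is an entry $c$ such that at least $b/4$ jobs lie on machines $i$ that are not bad and have $c\notin U_i$. Give the round color $c$.

On each of these machines, at most $t/2$ bundles contain a color from the list. Add the round to a bundle that contains none. The round is adjacent to all rounds of that bundle, and the color sets remain disjoint.

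Every round thus increases the total weight by at least $b/4\ge m/(8q)$. After $n$ rounds the total would be at least $mth$, so one of the $mt$ bundles reaches weight $h$. This completes the proof of Proposition 15. ∎

*Proof of Theorem 4.* The upper bound follows from Proposition 6 and $\rho(m,K)\le m$. For the lower bound, fix $\varepsilon\in(0,1)$ and let
$$h=\Big\lfloor(1-\varepsilon)\min\Big\{m,\frac{\ln K}{\ln\ln K}\Big\}\Big\rfloor.$$
Then $h\to\infty$, and eventually $h+2\kappa\le m$. Also,
$$h\ln(350t^2h)=(1+o(1))\,h\ln h\le(1-\varepsilon+o(1))\ln K.$$
So Proposition 15 applies and gives $\rho(m,K)\ge h$. ∎

## 7 Conclusion and Outlook

Together with $\rho(2,1)=3/2$ and $\rho(2,K)=2$ for $K\ge3$ (see [7]), Theorem 1 determines the deterministic competitive ratio on two machines for every number of scenarios. Theorem 2 gives the exact threshold on hyperforests, and Theorem 4 gives the leading term of the ratio when both parameters grow.

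Some questions remain open. Theorem 4 shows that $m^{(1+o(1))m}$ scenarios are necessary and sufficient to force the ratio $(1-o(1))m$. For the ratio exactly $m$, our bounds are $m^{m-1}$ and $m^{(3+o(1))m}$, and we do not know whether the smaller exponent is correct. We also leave open the value of $\rho(3,2)$ and the optimal randomized ratio for two machines and two scenarios.
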